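\documentclass[aps,preprint,floatfix]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\irr}[1]{\mbox{``{\bf #1}''}}
\newcommand{\sixj}[6]{\left\{\begin{array}{ccc}#1&#2&#3\\#4&#5&#6\end{array}\right\}}
\newcommand{\pd}[1]{\frac{\partial}{\partial #1}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cF}{{\cal F}}
\begin{document}

\title{Multiplet Structure of the Excited Baryons to All Orders in $1/N_c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohen and Lebed found that at large $N_c$ the SU(6)$\times$O(3)
$(\irr{70},1^-)$ separates into five multiplets labeled by a quantum
number $K$.  We obtain the decomposition of every SU(6)$\times$O(3)
multiplet, in a form that is exact at each $N_c$, including $N_c=3$:
The quark-model states are those combinations of $K$-multiplet states
that are annihilated by a power of one $N_c$-independent operator.
For any quark Hamiltonian that obeys large $N_c$ counting and conserves
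a band number, we prove that the $K$ multiplets are degenerate up to
$O(1/N_c)$, and derive the mass formula of an isolated multiplet to all
orders in $1/N_c$.  The leading excitation energies are additive for
any strange quark mass, so that the masses in the \irr{70} determine
those in the \irr{20}.  We also prove the hypercharge selection rule
for decays and compute the leading coefficient of each suppressed
Clebsch-Gordan coefficient.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The excited baryons are customarily sorted into multiplets of
SU(6)$\times$O(3), although this group is not a symmetry of QCD.  The
large $N_c$ limit supplies a classification with a better pedigree.
Its contracted spin-flavor symmetry~\cite{DJM} collects baryons into
infinite towers labeled by a quantum number $K$, whose members become
degenerate as $N_c\to\infty$~\cite{PY,PS,CL03}.  The relation between
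the two schemes determines how much of quark-model spectroscopy can be
attributed to QCD itself.

For three flavors the basic result is due to Cohen and
Lebed~\cite{CL}.  By tabulating scattering amplitudes and diagonalizing
a five-operator Hamiltonian, they showed that the $(\irr{70},1^-)$
consists of five multiplets, $K=0,\frac12,1,\frac32,2$.  They also
found a selection rule for decays, based on a property of SU(3)
Clebsch-Gordan coefficients (CGC) for which they gave an argument but
did not claim a complete proof.

Several extensions are known.  For nonstrange states, the symmetric,
mixed-symmetric, and antisymmetric multiplets fill complete towers for
any orbital angular momentum $\ell$; this was shown by counting,
together with a hedgehog argument for the degeneracy~\cite{CLcompat}.
Explicit diagonalizations at $O(N_c^0)$ exist for $\ell=3$~\cite{MS}
and for the second oscillator band with configuration
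mixing~\cite{WS}, the most complete being the three-flavor calculation
of Willemyns and Scoccola~\cite{WSc}.  The $1/N_c$ corrections to the
nonstrange $\ell=1$ towers were studied in Ref.~\cite{PS}.  Diakonov,
Petrov, and Vladimirov~\cite{DPV} built the rotational bands of
one-quark excitations in a hedgehog mean field, including their
$O(1/N_c)$ splittings.

These works leave two problems.  The first is that the explicit results
are obtained one multiplet at a time, and neither they nor the
mean-field treatment go beyond the first correction to the towers.  An
all-orders mass formula is known for the ground-state
band~\cite{Jenkins,DJM}, but to our knowledge not for a general excited
tower.  The second is that the correspondence fails at $N_c=3$, where
many tower states are missing.  For example, three
$(\irr{10},\frac32)$ multiplets with $K=0,1,2$ are reduced to one.
This difficulty is noted in Refs.~\cite{PS,CL,CLspur}.

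A caveat should be stated first.  Our results on states and masses
concern the quark-operator description, in which a Hamiltonian acts on
$N_c$ quarks and widths are ignored.  They hold for arbitrary operator
coefficients, but they do not establish that any resonance exists in
QCD.  Moreover, while the classification of states is exact at $N_c=3$,
the mass series is proved to converge only for sufficiently large
$N_c$.

We have three aims.  The first is to decompose every
SU(6)$\times$O(3) multiplet at every $N_c$.  The second is to derive
the masses to all orders in $1/N_c$.  The third is to prove the CGC
property, so that the decay rules extend to all of these multiplets.
The tools are borrowed: Howe duality~\cite{Howe}, and a nonunitary
boson representation of the kind familiar from the work of Dyson and
from vector coherent state theory~\cite{VCS}.  The point of this paper
is that, in suitable variables, they turn the $K$ multiplets into exact
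coordinates for the quark model.

Section~\ref{group} introduces these variables.  The decomposition is
given in Sec.~\ref{finite} and the mass formula in Sec.~\ref{mass}.
Section~\ref{CGC} treats the CGC and the decay couplings,
Sec.~\ref{phenom} collects applications, and Sec.~\ref{concl}
concludes.

\section{Group Theory Preliminaries}\label{group}

Let the flavor Young tableau of an $N_c$-quark state have rows
$(k+p,k,\sigma)$.  The SU(3) irreducible representation (irrep) has
Dynkin weights $(p,q)$, and
\begin{equation}\label{labels}
N_c=2k+p+\sigma,\qquad q=k-\sigma,\qquad
Y_{\rm max}=\frac{N_c}{3}-\sigma,\qquad T\equiv I_{\rm top}=\frac p2 .
\end{equation}
Thus $\sigma$ is the smallest number of strange quarks in the irrep.
The irreps \irr{8}, \irr{10}, \irr{1}, and \irr{S} of Ref.~\cite{CL}
have $(T,\sigma)=(\frac12,0)$, $(\frac32,0)$, $(0,1)$, and $(1,1)$.
We write $V_j$ for the spin-$j$ irrep of SU(2) and $[j]=2j+1$.  The
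{\it multiplet} $K_\sigma$ contains one SU(3) irrep for each pair
$(T,J)$ such that $|T-K|\le J\le T+K$ and $2T\equiv N_c-\sigma$
(mod 2).  This is the pattern produced by a pole in a reduced
scattering amplitude~\cite{CL}.

With color removed, quarks are bosons.  A baryon state is then a
homogeneous polynomial of degree $N_c$ in creation operators $z_{af}$,
with annihilation operators $\partial/\partial z_{af}$.  Here
$f=1,2,3$ is the flavor $u,d,s$.  The index $a$ takes the values
$\alpha=1,2$ for the two spin states of the lowest $s$-wave orbital,
and values $A$ for the spin states of a finite set of excited orbitals
that is closed under O(3).  Repeated indices are summed.  The operators
\begin{equation}
F_{fg}=z_{af}\pd{z_{ag}},\qquad E_{ab}=z_{af}\pd{z_{bf}}
\end{equation}
generate column and row operations on the matrix $z$, and commute with
each other.  We write this matrix in blocks and define
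\begin{equation}\label{vars}
z=\begin{pmatrix}U&c\\B&e\end{pmatrix},\quad U=(x,y),\qquad
w=\det U,\quad \beta=BU^{-1},\quad \varepsilon=e-\beta c .
\end{equation}
The upper blocks carry the index $\alpha$, so $U$ is a $2\times2$
matrix with columns $x$ and $y$.  The new variables have components
$\beta_{A\alpha}$ and $\varepsilon_A$.

Each SU(3) irrep is represented by its state of highest weight, which
obeys $F_{12}\Psi=F_{23}\Psi=0$.  Equivalently, $\Psi$ is unchanged
when a multiple of a column of $z$ is added to a later column.  It is
useful to allow $\Psi$ to be a polynomial in $z$ and $1/w$.  In this
larger space, the highest-weight functions with column degrees
$(k+p,k,\sigma)$ are precisely
\begin{equation}\label{hw}
\Psi=w^k f(x,\beta,\varepsilon),
\end{equation}
where $f$ is a polynomial, homogeneous of degree $p$ in $x$ and of
degree $\sigma$ in $\varepsilon$.

To see this, note that $x$, $w$, $\beta$, and $\varepsilon$ are
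invariant under the column operations, so every function
(\ref{hw}) qualifies.  Conversely, write $\Psi$ as a polynomial in
$U,1/w,c,\beta,\varepsilon$.  Adding multiples of the first two columns
to the third shifts $c$ arbitrarily and fixes the other variables.
Hence $c$ is absent.  The coefficient of any monomial in $\beta$ and
$\varepsilon$, divided by $w^k$, is invariant under $y\to y+tx$ and
under rescaling of $y$.  These operations connect all $y$ with
$w\ne0$, so the coefficient depends on $x$ only.  Its denominator
divides a power of the irreducible polynomial $w$, which involves $y$.
It is therefore a polynomial in $x$.  Note that Eq.~(\ref{hw}) is
determined by its values at $c=0$.

Rotations leave $w$ invariant, and the polynomials of degree $p$ in $x$
form $V_T$.  The total spin is therefore
\begin{equation}
{\bf J}={\bf T}+{\bf K},
\end{equation}
where ${\bf T}$ acts on $x$, and ${\bf K}$ is {\em defined\/} as the
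angular momentum carried by $\beta$ and $\varepsilon$.  We regard the
polynomials in $\beta$ and $\varepsilon$ as a Fock space $\cF$, and
refer to their degree as the number of {\it quanta}.  Each
$V_K\subset\cF$ of degree $\sigma$ in $\varepsilon$, combined with all
allowed $T$, gives one multiplet $K_\sigma$.

Finally we need the action of $E_{ab}$ on $f$.  This operator adds an
infinitesimal multiple of row $a$ to row $b$.  For example, adding $t$
times row $A$ to row $\alpha$ produces
$\delta w=t\beta_{A\alpha}w$,
$\delta x_\alpha=t\beta_{A\gamma}x_\gamma$,
$\delta\beta_{B\gamma}=-t\beta_{B\alpha}\beta_{A\gamma}$, and
$\delta\varepsilon_B=-t\beta_{B\alpha}\varepsilon_A$.  Treating the
other three cases in the same way gives the exact expressions
\begin{align}
E_{\alpha A}&=\pd{\beta_{A\alpha}}, &
E_{\alpha\gamma}&=k\delta_{\alpha\gamma}+x_\alpha\pd{x_\gamma}
 -\beta_{A\gamma}\pd{\beta_{A\alpha}},\nonumber\\
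E_{AB}&=\beta_{A\gamma}\pd{\beta_{B\gamma}}
 +\varepsilon_A\pd{\varepsilon_B}, &
E_{A\alpha}&=k\beta_{A\alpha}+\beta_{A\gamma}x_\gamma\pd{x_\alpha}
 -\beta_{B\alpha}E_{AB}.\label{E}
\end{align}

\section{The $K$ Multiplets at Finite $N_c$}\label{finite}

Equation~(\ref{hw}) embeds the quark model in a sum of $K$ multiplets
at every $N_c$.  It remains to decide which $f$ give polynomials in
$z$, and hence actual states.  Define
\begin{equation}\label{D}
D=\varepsilon_A\,\tilde x_\gamma\pd{\beta_{A\gamma}},\qquad
\tilde x=(-x_2,x_1).
\end{equation}
This operator is a rotational scalar and does not contain $N_c$.

{\bf Property 1.} {\it For any $N_c$, a nonzero function $w^kf$ is a
quark-model state if and only if $q\ge0$ and $D^{q+1}f=0$.}

The proof uses the lowering operator $F_{32}$, which generates
$y\to y+tc$ and $B_{A2}\to B_{A2}+te_A$.  This flow preserves the
surface $c=0$.  There it fixes $U$ and $\varepsilon$, and it sends
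$\beta\to\beta+t\varepsilon\tilde x/w$, because the second row of
$U^{-1}$ is $\tilde x/w$.  Hence $F_{32}^j\Psi=w^{k-j}D^jf$ at $c=0$.
For $q\ge0$ the function $F_{32}^{q+1}\Psi$ is again of highest weight.
Indeed, $F_{12}$ commutes with $F_{32}$, and the SU(2) commutation
relations give $F_{23}F_{32}^j\Psi=j(q+1-j)F_{32}^{j-1}\Psi$.  Since a
highest-weight function is determined by its values at $c=0$,
\begin{equation}\label{sing}
F_{32}^{q+1}\Psi=w^{k-q-1}D^{q+1}f .
\end{equation}

If $\Psi$ is a polynomial, it generates a finite-dimensional irrep.
Then $q\ge0$ and the left side of Eq.~(\ref{sing}) vanishes, which
proves necessity.  Conversely, suppose that Eq.~(\ref{sing}) vanishes,
and let $\Psi_t$ be the image of $\Psi$ under the flow.  Its $(q+1)$th
derivative in $t$ is zero, so it is a polynomial in $t$ of degree at
most $q$.  By Lagrange interpolation, $\Psi=\Psi_0$ is a linear
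combination of $\Psi_1,\dots,\Psi_{q+1}$.  The denominator of $\Psi_t$
is a power of $w+t\det(x,c)$, which is not divisible by $w$ when
$t\ne0$.  Since $w$ is the only possible factor in the denominator of
$\Psi$, it follows that $\Psi$ is a polynomial.

We now specialize to one SU(6) irrep.  Denote its tableau by
$[N_c-n,\lambda]$, where $\lambda=(\lambda_1,\dots,\lambda_5)$ lists
the rows below the first and has $n$ boxes.  Let
\begin{equation}
W=(V_1)_{\sigma=0}\oplus(V_{1/2})_{\sigma=1},
\end{equation}
and let $S_\lambda(W)$ be the space of rank-$n$ tensors over $W$ with
symmetry $\lambda$.  We identify $V_1$ with the traceless part of a
$2\times2$ matrix $\beta$, and $V_{1/2}$ with a spinor $\varepsilon$.
Then $D$ acts on each tensor index through Eq.~(\ref{D}).

{\bf Property 2.} {\it For any $N_c$, the states of
$([N_c-n,\lambda],\ell)$ with flavor $(p,q)$, $q\ge0$, are given by the
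kernel of $D^{q+1}$ on $V_T\otimes V_\ell\otimes S_\lambda(W)_\sigma$.
The kernel is the whole space whenever}
\begin{equation}\label{thresh}
k\ge\lambda_1+\lambda_2,\qquad\mbox{\it i.e.,}\qquad
N_c\ge 2T+\sigma+2(\lambda_1+\lambda_2).
\end{equation}
{\it In this range the states fill the multiplets $K_\sigma$ given by}
\begin{equation}\label{content}
\bigoplus (V_K)_\sigma=V_\ell\otimes S_\lambda(W).
\end{equation}

To prove this, realize the SU(6) irrep with five auxiliary orbitals
$o=1,\dots,5$ that are rotational scalars, so that $A=(o\alpha)$.  By
Howe duality~\cite{Howe}, the polynomials in $z$ form a sum over
tableaux, each occurring once, of an orbital U(6) irrep times the
spin-flavor U(6) irrep with the same tableau.  One copy of
$[N_c-n,\lambda]$ therefore consists of the states with $\lambda_o$
quarks in orbital $o$ that are annihilated by the orbital raising
operators.  These operators are $E_{\alpha,(o\alpha)}$ and
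$E_{(o\alpha),(o'\alpha)}$ with $o<o'$.  By Eq.~(\ref{E}), the first
set says that $f$ is independent of the traces of the five matrices
$\beta^{(o)}$.  Thus $f$ is a polynomial in five copies of $W$, with
degrees $\lambda_o$.  The second set says that $f$ has highest weight
under the U(5) that mixes the copies.  By the same duality, such
polynomials form $S_\lambda(W)$.  Applying Property~1 and appending the
spectator factor $V_\ell$ gives the first assertion.

Next, $D$ preserves $\lambda$ and raises $\sigma$ by one.  Since
$V_{1/2}$ is two-dimensional, at most two boxes in each column of
$\lambda$ can carry $\sigma=1$.  The largest value of $\sigma$ in
$S_\lambda(W)$ is therefore $\lambda_1+\lambda_2$.  The image of
$D^{q+1}$ has $\sigma+q+1=k+1$, and so vanishes under
Eq.~(\ref{thresh}).  The same inequality ensures $q\ge0$.  This
completes the proof.  The bound on $k$ cannot be lowered, because for
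smaller $k$ the states with $\sigma=\lambda_1+\lambda_2$ would have
$q<0$.

\begin{table}
\caption{The multiplets $K_\sigma$ for $\ell=0$, from
Eq.~(\ref{content}).  For general $\ell$, each entry is coupled to
$V_\ell$.  The last column is the condition for
completeness.\label{tab}}
\begin{tabular}{lcccccc}
\hline\hline
SU(6) irrep&\quad$\lambda$\quad\mbox{}&\quad$\sigma=0$\quad\mbox{}&
\quad$\sigma=1$\quad\mbox{}&\quad$\sigma=2$\quad\mbox{}&\\ \hline
\irr{56}&---&$0$&&&$k\ge0$\\
\irr{70}&$(1)$&$1$&$\frac12$&&$k\ge1$\\
\irr{20}&$(1,1)$&$1$&$\frac12,\frac32$&$0$&$k\ge2$\\
$[N_c-2,2]$&$(2)$&$0,2$&$\frac12,\frac32$&$1$&$k\ge2$\\
\hline\hline
\end{tabular}
\end{table}

The first few cases appear in Table~\ref{tab}.  For the
$(\irr{70},1^-)$, Eq.~(\ref{content}) reads
$V_1\otimes W=0_0\oplus1_0\oplus2_0\oplus\frac12{}_1\oplus\frac32{}_1$,
which is the result of Ref.~\cite{CL}.  For general $\ell$ the second
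row is the rule inferred in Ref.~\cite{WSc}.  The $(\irr{20},1^+)$
contains both $1_0$ and $1_2$, which shows that $K$ alone is not a
sufficient label.

The multiplicities computed here are Kronecker coefficients of the
symmetric group, and their eventual independence of $N_c$ is an
instance of known stability theorems~\cite{Kron}.  The description by a
kernel is analogous to a classical formula for tensor
products~\cite{PRV}.  What matters for baryons is that Property~2
identifies the states themselves, including those below the threshold
(\ref{thresh}).

\section{The Mass Formula}\label{mass}

Counting states does not show that they are degenerate.  For this we
need a Hamiltonian.  Assign a positive integer $\cN_A$ to each excited
shell and define the band number $\cN=\sum_A\cN_AE_{AA}$.  Oscillator
quanta are one possible assignment; another is $\cN_A=1$, which permits
an excited quark to move between any two shells.  Let $H$ be any finite
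sum of Hermitian $n$-body operators, each multiplied by $N_c^{1-n}$
times a real polynomial in $1/N_c$.  We require that $H$ commute with
rotations, parity, SU(3), and $\cN$.  Configuration mixing within a
band is otherwise unrestricted.

The ground-state masses have the form $M_0(T)$, with $M_0/N_c$ a
polynomial in $T(T+1)/N_c^2$ and $1/N_c$~\cite{Jenkins,DJM}.  We use
the same polynomial for integer and half-integer $T$.

{\bf Property 3.} {\it Fix $\cN$, $\sigma$, and the parity.}

(a) {\it At fixed $T$, the values of $M-M_0(T)$ are, up to $O(1/N_c)$,
the eigenvalues of a Hermitian operator on $\cF$ that commutes with
${\bf K}$ and is independent of $T$ and $J$.}

(b) {\it As $N_c\to\infty$ this operator tends to a one-body operator
$h_0$, which is the same in every band.  If $\omega_i$ are its
one-quantum eigenvalues and $n_i$ the occupation numbers, then}
\begin{equation}\label{add}
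M=M_0(T)+\sum_i n_i\omega_i+O(N_c^{-1/2}).
\end{equation}

(c) {\it Call a multiplet isolated if no other multiplet with the same
$\cN$, $\sigma$, and parity shares its eigenvalue of $h_0$.  The masses
in an isolated multiplet are}
\begin{equation}\label{allorders}
M(T,J)=M_0(T)+\sum_{j=0}^\infty\frac{1}{N_c^j}
\sum_{\substack{2a+b\le j\\ b\le2K}}c_{jab}\,[T(T+1)]^a\,\kappa^b,
\end{equation}
{\it where $\kappa={\bf T}\cdot{\bf K}=\frac12[J(J+1)-T(T+1)-K(K+1)]$.
The $c_{jab}$ are independent of $N_c$, $T$, and $J$, and the series
converges when $(T+1)/N_c$ is sufficiently small.}

(d) {\it For an isolated one-quantum multiplet, any finite set of
$c_{jab}$ with $j\ge1$ can be given arbitrary real values by a choice
of $H$.  Equation~(\ref{allorders}) thus contains every mass relation
within the multiplet that holds for all $H$.}

We begin the proof by removing flavor from $H$.  In an $n$-body flavor
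singlet, the flavor indices of the creation and annihilation operators
are contracted by permutations.  Such an operator is a combination of
normal-ordered products of $n$ factors $E_{ab}$.  Undoing the normal
ordering adds only singlets with fewer bodies.  By induction,
\begin{equation}
H=N_c\,P(E_{ab}/N_c)
\end{equation}
for a polynomial $P$ whose coefficients are polynomials in $1/N_c$.  We
order each term with the $E_{A\alpha}$ on the left, the $E_{\alpha A}$
on the right, and the remaining factors symmetrized between them.
This ordering respects rotations, Hermitian conjugation, and the
conservation of $\cN$.

A state of band $\cN$ has at most $\cN$ quanta.  For $k\ge\cN$,
Property~1 therefore admits every $f$.  The masses are then exactly the
eigenvalues of the matrix obtained by inserting Eq.~(\ref{E}) into $P$.
It acts on $V_T\otimes\cF_{\cN\sigma}$, where $\cF_{\cN\sigma}$ is a
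finite-dimensional space that is independent of $N_c$ and $T$.  The map
$f\mapsto\Psi$ is not unitary, but this does not affect eigenvalues.

Write $x_\alpha\partial/\partial x_\gamma=T\delta_{\alpha\gamma}
+t_{\alpha\gamma}$, where the traceless part $t$ consists of the
components of ${\bf T}$, and note that $k+T=(N_c-\sigma)/2$.  Define
\begin{equation}
\xi=N_c^{-1/2},\qquad \theta=t/N_c,\qquad
b^\dagger=\sqrt{N_c/2}\;\beta,\qquad
b=\sqrt{2/N_c}\;\partial/\partial\beta .
\end{equation}
We give $\cF$ the inner product in which $b^\dagger$ and $\varepsilon$
are ordinary creation operators.  Equation~(\ref{E}) becomes, still
exactly,
\begin{align}
E_{\alpha\gamma}/N_c&=\tfrac12\delta_{\alpha\gamma}+\theta_{\alpha\gamma}
-\xi^2\bigl(\tfrac\sigma2\delta_{\alpha\gamma}
+b^\dagger_{A\gamma}b_{A\alpha}\bigr),\nonumber\\
E_{AB}/N_c&=\xi^2\bigl(b^\dagger_{A\gamma}b_{B\gamma}
+\varepsilon_A\,\partial/\partial\varepsilon_B\bigr),\nonumber\\
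E_{\alpha A}/N_c&=\tfrac{\xi}{\sqrt2}\,b_{A\alpha},\nonumber\\
E_{A\alpha}/N_c&=\tfrac{\xi}{\sqrt2}\bigl[b^\dagger_{A\alpha}
+2b^\dagger_{A\gamma}\theta_{\gamma\alpha}
-\xi^2\bigl(\sigma b^\dagger_{A\alpha}
+2b^\dagger_{B\alpha}E_{AB}\bigr)\bigr].\label{scaled}
\end{align}
Here $\sigma$ is the number operator for $\varepsilon$.

The terms of $H$ built only from $\frac12\delta+\theta$ are the ones
that survive in the ground-state band, and they sum to $M_0(T)$.  Every
other term of $P$ carries at least two powers of $\xi$.  The only
possible exception would be a single $E_{A\alpha}$ or $E_{\alpha A}$
accompanied solely by factors $E_{\alpha\gamma}$, and such a term does
not conserve $\cN$.  Hence
\begin{equation}\label{h}
H=M_0(T)+h(\xi,\theta),\qquad
h=h_0+\xi h_1+O(\xi^2)+O(\theta).
\end{equation}
The function $h$ is a polynomial in $\xi$ and in the noncommuting
components of $\theta$.  Its coefficients are operators on $\cF$ that
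do not depend on $N_c$ or $T$.

Three features of $h$ can be read from Eq.~(\ref{scaled}).  First, $h$
is a rotational scalar order by order in $\xi$ and $\theta$, so that
$h_0$ and $h_1$ commute with ${\bf K}$.  Second, $h_0$ and $h_1$ are
Hermitian.  Indeed, if we set $\theta=0$ and omit the $\xi^3$ term in
the last line, the four expressions obey $E_{ab}^\dagger=E_{ba}$.  The
omitted term always multiplies at least one further power of $\xi$, and
so enters $h$ only at $O(\xi^2)$.  Third, odd powers of $\xi$ accompany
odd numbers of $b$ and $b^\dagger$.  Thus
\begin{equation}\label{Pi}
\Pi\,h(\xi,\theta)\,\Pi=h(-\xi,\theta),\qquad
\Pi=(-1)^{b^\dagger b}.
\end{equation}

If an arbitrary matrix $X$ is added to a Hermitian matrix of dimension
$\nu$, the old and new eigenvalues can be paired to within
$2\nu\|X\|$~\cite{matrix}.  Applying this fact to $h_0+\xi h_1$ in each
sector of fixed $J$ proves (a).  The operator $h_0$ is bilinear in the
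oscillators.  It has no $bb$ or $b^\dagger b^\dagger$ terms because
$\cN$ is conserved.  It is therefore a one-body operator, which proves
(b).  Additivity is what one expects from Witten's Hartree
picture~\cite{Witten}; here no mean field has been assumed.

For (c), let $\Lambda_0$ project onto $V_T\otimes V_K$ for the isolated
multiplet, and let
\begin{equation}
\Lambda=\frac{1}{2\pi i}\oint\frac{d\zeta}{\zeta-h},\qquad
h_{\rm eff}=\Lambda_0\,h\,\Lambda\,\Lambda_0\,
(\Lambda_0\Lambda\Lambda_0)^{-1},
\end{equation}
where the contour encloses only its eigenvalue of $h_0$, and the
inverse is taken on $V_T\otimes V_K$.  This is the standard effective
operator of degenerate perturbation theory~\cite{matrix}, and its
eigenvalues are the required values of $M-M_0(T)$.  The gap of $h_0$ is
independent of $N_c$ and $T$, and
$\|h-h_0\|\le C(\xi+T/N_c)$ when the right side is small.  The Neumann
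series therefore expresses $h_{\rm eff}$ as an absolutely convergent
series in $\xi$ and $\theta$, with coefficients acting on $V_K$.  Since
$\Pi=\pm1$ on $V_K$, Eq.~(\ref{Pi}) removes the odd powers of $\xi$.

The coefficient of $N_c^{-j}$ is consequently a rotational scalar,
formed from a polynomial of degree at most $j$ in ${\bf T}$ and an
operator on $V_K$.  Polynomials of degree at most $j$ in ${\bf T}$ are
spanned by $({\bf T}^2)^aT^{(b)}$ with $2a+b\le j$, where $T^{(b)}$ is
the irreducible tensor of rank $b$.  The operators on $V_K$ contain one
tensor $K^{(b)}$ of each rank $b\le2K$.  The scalars are thus
$({\bf T}^2)^a\,T^{(b)}\!\cdot K^{(b)}$.  Now
$({\bf T}\cdot{\bf K})^b$ equals a nonzero multiple of
$T^{(b)}\!\cdot K^{(b)}$ plus terms of lower rank and no higher degree.
We may therefore use $({\bf T}^2)^a({\bf T}\cdot{\bf K})^b$ as a basis,
and Eq.~(\ref{allorders}) follows.

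For (d), let $X({\bf T})$ be $({\bf T}^2)^a({\bf T}\cdot{\bf K})^b$
times the projector onto the multiplet, regarded as a matrix on the
one-quantum states.  Let ${\bf S}_c$ be the core spin, which is the
traceless part of $E_{\alpha\gamma}$.  According as $\sigma=0$ or $1$,
add to $H$ a real multiple of
\begin{equation}
2N_c^{-j-1}E_{A\alpha}\,X_{A\alpha,B\gamma}({\bf S}_c)\,E_{\gamma B}
\qquad\mbox{or}\qquad N_c^{-j}X_{AB}({\bf S}_c)\,E_{AB}.
\end{equation}
Both obey the assumed counting when $2a+b\le j$.  In each case
${\bf S}_c$ acts on a state with no $\beta$ quanta, where it equals
${\bf T}$.  By Eq.~(\ref{scaled}) the addition shifts $c_{jab}$, and
otherwise affects this multiplet only at higher orders.  The
coefficients can thus be set one order at a time.

The argument also applies when SU(3) is broken to isospin and
strangeness by an arbitrary amount.  In that case we use only the first
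two columns of $z$ to define $E_{ab}$ and the highest weight.  The
states are $w^kf(x,\beta,c,e)$, and all of them are allowed for
$k\ge\cN$ because $w\beta$ is a polynomial.  Equation~(\ref{scaled})
holds with the $\varepsilon$ term omitted, with $T$ equal to the
isospin $I$, and with $\sigma$ replaced by the number $n_s$ of strange
quarks.  The polynomial $P$ now also contains the bilinears
$N_c^{-1}z_{a3}\,\partial/\partial z_{b3}$, which commute with the
$E_{ab}$ and are of order $\xi^2$.  Each step in the proof of (a)--(c)
is then unchanged at fixed $n_s$.  The one new feature is that an
$s$-wave strange quark is an additional quantum, with $K=\frac12$ and
$\cN=0$.  Calling its energy $\delta$, we find that Eq.~(\ref{add})
acquires the term
\begin{equation}\label{delta}
n_c\,\delta ,
\end{equation}
where $n_c$ is the number of such quanta.  The constant $\delta$ is the
same for every multiplet, including the ground state, to all orders in
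the strange quark mass.  This is the pattern of the bound-state picture
of strangeness~\cite{CK}.

\section{SU(3) CGC and Decay Couplings}\label{CGC}

Let $R_B=(2S_B,\frac{N_c}2-S_B)$ be a ground-state irrep and let
$R_\phi$ be any fixed meson irrep.  Let $R_s\gamma$ be a copy of an
irrep in $R_B\otimes R_\phi$ with top isospin $T$ and
$Y_{\rm max}=\frac{N_c}3+r$, so that $r=-\sigma$.  Cohen and Lebed
observed that the CGC for a meson of hypercharge $Y_\phi$ is at most
$O(N_c^{-|Y_\phi-r|/2})$ [Eq.~(7) of Ref.~\cite{CL}].  We prove this
bound and find its coefficient.  The method is a contraction of SU(3)
to an oscillator algebra; related asymptotic forms appear in the vector
coherent state literature~\cite{HB}.

Let $Q_i=F_{i3}$, $i=1,2$, be the generators that raise hypercharge,
and let $Q_i^\phi$ be the same generators acting on the meson.
Introduce an isodoublet of oscillators $a_i^\dagger$ and set
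$X=a_i^\dagger Q_i^\phi$.  The states of $R_B$ that lie $m_B$ rows
below the top are labeled $|(\frac{m_B}2,S_B)I_B\rangle$, where
$\frac{m_B}2$ is the isospin of $m_B$ oscillator quanta.  For the state
of $R_s\gamma$ with isospin $I_s$ that lies $m$ rows below the top,
define
\begin{equation}
|\Phi\rangle=\sum_{I_0}u_{\gamma I_0}
\bigl|\tfrac m2,(S_B,I_0)T;I_s\bigr\rangle .
\end{equation}
Here $I_0$ runs over the meson isomultiplets of hypercharge $r$, and
$u_\gamma$ is a unit vector that specifies the copy $\gamma$.

{\bf Property 4.} {\it Let $j=|Y_\phi-r|$ and $m_B=m+Y_\phi-r$.  With
$m$, $S_B$, and $R_\phi$ fixed, and up to phase conventions, the
isoscalar factor is}
\begin{equation}\label{cgc}
\frac1{j!}\Bigl(\frac2{N_c}\Bigr)^{j/2}
\Bigl[\bigl\langle(\tfrac{m_B}2,S_B)I_B,\,I_\phi Y_\phi;I_s\bigr|
Z^j\bigl|\Phi\bigr\rangle+O(1/N_c)\Bigr],
\end{equation}
{\it where $Z=-X$ for $Y_\phi\ge r$ and $Z=X^\dagger$ for $Y_\phi<r$.}

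For the proof, set $\rho=(2/N_c)^{1/2}$.  The $Q_i^\dagger$ commute
with one another, and monomials in them generate each row of an irrep
from its top row.  On any fixed number of rows,
\begin{equation}
[Q_i,Q_l^\dagger]=F_{il}-\delta_{il}F_{33}=\rho^{-2}\delta_{il}+O(1).
\end{equation}
In the basis of monomials in $\rho Q^\dagger$ we therefore have
$\rho Q^\dagger=a^\dagger$ and $\rho Q=a+O(1/N_c)$.  The inner product
is that of the oscillators up to $O(1/N_c)$.  The same statements hold
in $R_s$.

Write a top-row state of $R_s\gamma$ as a finite sum $\sum_v\Psi_v$,
where $\Psi_v$ has the baryon in row $v$ and the meson at hypercharge
$r+v$.  The state is annihilated by $Q_i+Q_i^\phi$, so that
$Q_i\Psi_{v+1}=-Q_i^\phi\Psi_v$.  Multiplying by $\rho a_i^\dagger$ and
summing on $i$ gives $[v+1+O(1/N_c)]\Psi_{v+1}=-\rho X\Psi_v$.  Hence
\begin{equation}\label{rec}
\Psi_v=\rho^v\bigl[(-X)^v/v!+O(1/N_c)\bigr]\Psi_0 .
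\end{equation}
In particular, $\Psi_0$ has unit norm up to $O(1/N_c)$, and its
direction defines $u_\gamma$.  Row $m$ of $R_s\gamma$ is obtained by
applying polynomials of degree $m$ in $a^\dagger+\rho Q^{\phi\dagger}$.
A term with $v'$ factors of $Q^{\phi\dagger}$ acting on $\Psi_v$ has
$Y_\phi-r=v-v'$ and is of order $\rho^{v+v'}$.  For a given $Y_\phi$
the leading term has $v'=0$ or $v=0$, and all others are smaller by
integer powers of $1/N_c$.  If $v'=0$, we obtain
$\rho^j(-X)^j\Phi/j!$, since $X$ commutes with $a^\dagger$.  If $v=0$,
Taylor expansion of the polynomial gives
$\rho^j(X^\dagger)^j\Phi/j!$, since $a_i\Psi_0=0$.  This proves
Eq.~(\ref{cgc}).

We can now evaluate the master amplitude of Ref.~\cite{CL}, which we
take as input.  For elastic scattering of a spinless octet meson in
partial wave $L$, its Eq.~(16), summed over copies of $R_s$, reads
\begin{align}
S={}&\frac{\dim R_B}{\dim R_s}\sum_{\gamma\gamma'}C_\gamma C_{\gamma'}
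\sum_{II'I''Y}(-1)^{I+I'+Y}[I'']\,
\hat C_\gamma^{IYI''}\hat C_{\gamma'}^{I'YI''}\nonumber\\
&\times\sum_K[K]\sixj{K}{I''}{J}{S_B}{L}{I}
\sixj{K}{I''}{J}{S_B}{L}{I'}\tau^{II'Y}_{KL}.
\end{align}
Here $\tau$ is the reduced amplitude and $C_\gamma$ is the isoscalar
factor of the external states.  The factor $\hat C_\gamma^{IYI''}$
couples the top row of $R_B$ and the meson $(I,Y)$ to isospin $I''$.

Take $Y_\phi=r$.  By Property~4 the leading terms have $Y=r$ and
$I''=T$, with $\hat C_\gamma=u_{\gamma I}$, while $C_\gamma$ equals
$u_{\gamma I_\phi}$ times an SU(2) recoupling coefficient.  Other
values of $r$ contribute only $O(1/N_c)$ to the completeness relation
for the CGC, so
$\sum_\gamma u_{\gamma I}u_{\gamma I_\phi}=\delta_{II_\phi}+O(1/N_c)$.
Since $\dim R_B/\dim R_s\to[S_B]/[T]$, we obtain, up to $O(1/N_c)$,
\begin{equation}\label{amp}
S=[I_B][T]\sixj{m/2}{S_B}{I_B}{I_\phi}{I_s}{T}^2
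\sum_K[S_B][K]\sixj{K}{T}{J}{S_B}{L}{I_\phi}^2
\tau^{I_\phi I_\phi r}_{KL}.
\end{equation}
This formula covers the channels tabulated in Ref.~\cite{CL} and their
counterparts in any other multiplet.  For example, the first factor
gives the coefficients $\frac13$ for $\pi\Lambda\to\Sigma(\irr{8})$ and
$\frac19$ for $\pi\Xi\to\Xi(\irr{8})$ found there.  The weight of each
$\tau$ sums to unity over $I_B$ and $S_B$, in agreement with the
equality of widths within a multiplet~\cite{CL,DPV}.  That strangeness
enters through a separate factor is implicit in the three-flavor
$I_t=J_t$ rule~\cite{Lebed}.

\section{Phenomenological Results}\label{phenom}

We begin with the $(\irr{70},1^-)$ at $N_c=3$.  The {\bf 8} and {\bf 1}
have $k=1$ and satisfy Eq.~(\ref{thresh}), so none of their states is
missing.  The \irr{S} has $q=-1$ and is absent.  The {\bf 10} has
$q=0$, and its states must obey $Df=0$.  Write
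$f={\rm tr}[G(x)\beta]$ with $G$ traceless.  The condition becomes
$\tilde xG=0$, whose solution is $G=g(x)\,x\tilde x$ with $g$ linear.
The surviving states thus have $V_T\otimes V_1$ coupled to spin
$\frac12$, and their weights in the $K$ basis are
$2[K]\sixj{3/2}{1}{1/2}{1}{J}{K}^2$.  For $K=0,1,2$ these are
\begin{equation}
({\bf 10},\tfrac12):\ \ 0,\ \tfrac16,\ \tfrac56\,;\qquad\qquad
({\bf 10},\tfrac32):\ \ \tfrac16,\ \tfrac5{12},\ \tfrac5{12}\,.
\end{equation}
The same recoupling is known at large $N_c$~\cite{PY,PS}.  Property~2
shows that in the coordinates (\ref{hw}) it holds exactly at $N_c=3$.
The physical decuplets are fixed superpositions of $K$ multiplets, and
no single $K$ should be assigned to them.

The {\bf 20} provides a check on Property~2.  For the {\bf 8}, $D^2$
maps spins $\frac12\oplus\frac32$ onto spin $\frac32$.  For the
{\bf 1}, $D$ maps spins $\frac12\oplus\frac32$ onto spin $\frac12$.
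For the {\bf 10}, $D$ has no kernel.  What remains is
$({\bf 8},\frac12)\oplus({\bf 1},\frac32)$, as it must be.

Next consider the second oscillator band.  Its one-quantum states have
an $s$-wave or $d$-wave excited quark, and they form the nine
multiplets
\begin{equation}
0_0,\quad 1_0\ (\mbox{twice}),\quad 2_0\ (\mbox{twice}),\quad 3_0,\quad
\tfrac12{}_1,\quad\tfrac32{}_1,\quad\tfrac52{}_1 .
\end{equation}
Only multiplets with equal labels can mix in $h_0$.  This reproduces
the nine masses and two mixings that Ref.~\cite{WSc} obtained from 24
mass matrices.

The two-quantum states give new relations.  The trace of a $p$-wave
$\beta$ describes motion of the center of mass, and we assume that it
decouples.  The remaining $p$-wave quanta are the five multiplets of
the $(\irr{70},1^-)$, with leading masses $m_K=M_0+\omega_K$.  Pairs of
these quanta span the $(\irr{20},1^+)$ together with the
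$([N_c-2,2],0^+)$ and $([N_c-2,2],2^+)$.  By Table~\ref{tab} they form
$9+5+15=29$ multiplets.  By Eq.~(\ref{add}) these have at most 15
distinct masses at $O(N_c^0)$,
\begin{equation}
m_K+m_{K'}-M_0,
\end{equation}
and no new parameter enters.

In general, then, the \irr{20} mixes at $O(N_c^0)$ with $[N_c-2,2]$, an
irrep that is absent at $N_c=3$ and was not included in
Ref.~\cite{WSc}.  If one omits it, the masses are given by the diagonal
block of $h_0$.  On a $\sigma=0$ quantum, $h_0$ is a sum of scalar
products of rank 0, 1, and 2 between $V_\ell$ and the $V_1$ in $W$.
When two spins 1 are coupled to spin 1, a rank-1 tensor of either
constituent projects with a factor $\frac12$, and a rank-2 tensor with
a factor $-\frac12$.  In the \irr{20} this occurs in both $V_\ell$ and
$W$, and there are two quanta.  The three nonstrange towers therefore
have
\begin{equation}
m_K(\irr{20})=2\bar m-M_0+\tfrac12(m_K-\bar m),\qquad
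\bar m=\tfrac19(m_0+3m_1+5m_2).
\end{equation}
Their splittings are half of those in the \irr{70}.

Equation~(\ref{allorders}) gives relations of higher accuracy.  Through
$O(1/N_c^2)$ the masses in an isolated multiplet are combinations of
$1$, $T(T+1)$, $\kappa$, and $\kappa^2$.  For $K=2$ the nucleon states
have $\kappa=-\frac32,1$, and the $\Delta$ states have
$\kappa=-\frac92,-3,-\frac12,3$.  Eliminating the four coefficients
leaves
\begin{align}
\tfrac1{16}(7\Delta_{1/2}+9\Delta_{5/2})
-\tfrac1{16}(14\Delta_{3/2}+2\Delta_{7/2})&=O(1/N_c^3),\nonumber\\
\tfrac1{21}(14N_{5/2}+7\Delta_{3/2})
-\tfrac1{21}(14N_{3/2}+2\Delta_{5/2}+5\Delta_{7/2})&=O(1/N_c^3).
\label{K2}
\end{align}
These hold in the presence of configuration mixing, and they sharpen
the relations that follow from the $O(1/N_c)$ mass operator of the
$({\bf 56},2^+)$~\cite{GSS}.  That multiplet is complete at $N_c=3$.
With the nominal masses~\cite{PDG} of $N(1720)$, $N(1680)$,
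$\Delta(1910)$, $\Delta(1920)$, $\Delta(1905)$, and $\Delta(1950)$, the
left sides are $-17$ and $-32$~MeV.  These values are comparable to the
uncertainties in the masses, so the data do not yet test the predicted
order.  For $K=0$, the {\bf 10}--{\bf 8} splitting equals that of the
ground state up to $O(1/N_c^2)$.  The pair $\Delta(1600)$, $N(1440)$
gives 160~MeV rather than 293~MeV, which shows that such corrections
can be large at $N_c=3$.

Equation~(\ref{delta}) predicts a common $\Lambda$--$N$ splitting in
all octets at leading order.  The ground state gives 177~MeV.  Pairing
$N(1535)$, $N(1650)$, $N(1520)$, $N(1675)$, and $N(1680)$ with
$\Lambda(1670)$, $\Lambda(1800)$, $\Lambda(1690)$, $\Lambda(1830)$, and
$\Lambda(1820)$ gives 135, 150, 170, 155, and 140~MeV, respectively.

Finally, Property~4 shows that the preferred decay mode is set by
$\sigma$ in every SU(6) multiplet.  States with $\sigma=0$ emit $\pi$
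or $\eta$, and those with $\sigma=1$ emit $\overline K$.  It also fixes
the suppressed modes.  The norm $\sum_i\|Q_i^\phi\overline K\|^2=3$ is
shared equally by $\pi$ and $\eta$.  For a $\Lambda$ in the \irr{1},
the squared couplings to $\pi\Sigma$ and to $\eta\Lambda$ are therefore
each $3/N_c$ times that to $\overline KN$, at leading order.  For
$\sigma\ge2$ the state $\Psi_0$ in Eq.~(\ref{rec}) would require a
meson with $Y_\phi\le-2$.  In the SU(3) limit such multiplets, one of
which lies in the $(\irr{20},1^+)$, do not appear in the scattering of
an octet meson from a ground-state baryon.

\section{Conclusions}\label{concl}

The five multiplets of the $(\irr{70},1^-)$ are one case of a general
rule.  The $K$ content of $([N_c-n,\lambda],\ell)$ is
$V_\ell\otimes S_\lambda(W)$, and the states present at a given $N_c$
are exactly those annihilated by $D^{q+1}$.  For every band-conserving
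Hamiltonian with large $N_c$ counting, these multiplets are degenerate
up to $O(1/N_c)$ and their leading excitation energies are additive.
The masses in an isolated multiplet obey Eq.~(\ref{allorders}) to all
orders, and for one-quantum multiplets this formula admits no further
constraint.  The hypercharge selection rule holds for all of the
multiplets.

Two limitations remain.  We have not treated Hamiltonians that change
the band number, and we have treated decays only at leading order.  An
analogue of Eq.~(\ref{allorders}) for complex pole positions would
require a coupling to the meson-baryon continuum that is controlled to
all orders in $1/N_c$.

\begin{thebibliography}{99}

\bibitem{DJM} R.~Dashen, E.~Jenkins, and A.V.~Manohar, Phys.\ Rev.\ D
{\bf 49}, 4713 (1994); {\bf 51}, 3697 (1995).

\bibitem{PY} D.~Pirjol and T.-M.~Yan, Phys.\ Rev.\ D {\bf 57}, 1449
(1998).

\bibitem{PS} D.~Pirjol and C.~Schat, hep-ph/0301187.

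\bibitem{CL03} T.D.~Cohen and R.F.~Lebed, Phys.\ Rev.\ Lett.\ {\bf 91},
012001 (2003); Phys.\ Rev.\ D {\bf 67}, 096008 (2003).

\bibitem{CL} T.D.~Cohen and R.F.~Lebed, Phys.\ Rev.\ D {\bf 72}, 056001
(2005), hep-ph/0507267.

\bibitem{CLcompat} T.D.~Cohen and R.F.~Lebed, Phys.\ Rev.\ D {\bf 68},
056003 (2003).

\bibitem{MS} N.~Matagne and Fl.~Stancu, arXiv:1106.4992.

\bibitem{WS} C.~Willemyns and C.~Schat, arXiv:1703.04098.

\bibitem{WSc} C.T.~Willemyns and N.N.~Scoccola, arXiv:1804.07840.

\bibitem{DPV} D.~Diakonov, V.~Petrov, and A.A.~Vladimirov,
arXiv:1308.0947.

\bibitem{Jenkins} E.~Jenkins, Phys.\ Lett.\ B {\bf 315}, 441 (1993).

\bibitem{CLspur} T.D.~Cohen and R.F.~Lebed, hep-ph/0604175.

\bibitem{Howe} R.~Howe, Trans.\ Amer.\ Math.\ Soc.\ {\bf 313}, 539
(1989).

\bibitem{VCS} F.J.~Dyson, Phys.\ Rev.\ {\bf 102}, 1217 (1956);
D.J.~Rowe, J.\ Math.\ Phys.\ {\bf 25}, 2662 (1984); K.T.~Hecht,
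{\it The Vector Coherent State Method and Its Application to Problems
of Higher Symmetries} (Springer, 1987).

\bibitem{Kron} I.~Pak and G.~Panova, arXiv:1406.2988; P.-E.~Paradan,
arXiv:1510.05080.

\bibitem{PRV} K.R.~Parthasarathy, R.~Ranga Rao, and V.S.~Varadarajan,
Ann.\ Math.\ {\bf 85}, 383 (1967).

\bibitem{matrix} R.~Bhatia, {\it Matrix Analysis} (Springer, 1997),
Ch.~VI; T.~Kato, {\it Perturbation Theory for Linear Operators}
(Springer, 1966), Ch.~II; C.~Bloch, Nucl.\ Phys.\ {\bf 6}, 329 (1958).

\bibitem{Witten} E.~Witten, Nucl.\ Phys.\ {\bf B160}, 57 (1979).

\bibitem{CK} C.G.~Callan and I.~Klebanov, Nucl.\ Phys.\ {\bf B262}, 365
(1985).

\bibitem{HB} K.T.~Hecht and L.C.~Biedenharn, J.\ Math.\ Phys.\ {\bf 31},
2781 (1990).

\bibitem{Lebed} R.F.~Lebed, hep-ph/0603150.

\bibitem{GSS} J.L.~Goity, C.~Schat, and N.N.~Scoccola, Phys.\ Lett.\ B
{\bf 564}, 83 (2003).

\bibitem{PDG} S.~Navas {\it et al.} (Particle Data Group), Phys.\ Rev.\
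D {\bf 110}, 030001 (2024).

\end{thebibliography}

\end{document}
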